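# A Sharp Rayleigh–Taylor Condition for the Plasma–Vacuum Interface Problem of Inviscid Resistive MHD Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the plasma–vacuum interface problem for the 3D inviscid MHD equations with magnetic diffusion and without surface tension. The fluid is a compressible or incompressible liquid, the vacuum field is general, and no smallness is assumed. Let $a$ and $a_P$ be the Rayleigh–Taylor coefficients of the fluid pressure and of the total pressure, and let $j$ be the current. We prove local well-posedness for smooth compatible data when $a>0$ and $4aa_P>(j\cdot B)^2$ on the interface. If this condition fails strictly at one point, solutions are unstable in the sense of Hadamard, even when both Rayleigh–Taylor signs are favourable. The proof uses magnetic diffusion and elliptic estimates to control the Lorentz force up to one explicit term, which produces the new condition.

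## 1 Introduction

We consider a resistive fluid that occupies a bounded connected domain $\mathcal D_t\subset\mathbb R^3$ and obeys

$$
\begin{cases}
\rho D_tu+\nabla p=j\times B,\qquad j=\operatorname{curl}B,\\
D_t\rho+\rho\operatorname{div}u=0,\\
\partial_tB=\operatorname{curl}(u\times B-\lambda j),\qquad \operatorname{div}B=0.
\end{cases}\tag{1.1}
$$

Here $D_t=\partial_t+u\cdot\nabla$ and $\lambda>0$. The density $\rho=\rho(p)$ is a smooth positive function. Either $\rho'>0$ (the compressible case) or $\rho$ is constant (the incompressible case).

Outside $\mathcal D_t$ there is a vacuum. For a given constant $\bar B\in\mathbb R^3$, its magnetic field satisfies

$$\operatorname{curl}\hat B=0,\qquad \operatorname{div}\hat B=0,\qquad \hat B-\bar B\in L^2.\tag{1.2}$$

A fluid of finite conductivity carries no surface current, so the interface conditions are

$$\partial\mathcal D_t\text{ moves with }u,\qquad p=0,\qquad B=\hat B\quad\text{on }\partial\mathcal D_t.\tag{1.3}$$

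We also write $B$ for the resulting field on $\mathbb R^3$. Following Ladyzhenskaya–Solonnikov [13], we impose Faraday's law in the form

$$\int_{\mathbb R^3}\partial_tB\cdot\psi+\int_{\mathcal D_t}(\lambda j-u\times B)\cdot\operatorname{curl}\psi=0\tag{1.4}$$

for all $\psi\in L^2$ whose curl is in $L^2$ and vanishes outside $\mathcal D_t$. If the vacuum is simply connected, (1.4) follows from (1.1)–(1.3). Otherwise it adds the usual circuit laws, as for a toroidal plasma.

### 1.1 The stability condition

Let $\mathbf n$ be the outer unit normal, and define on $\partial\mathcal D_t$

$$a=-\nabla_{\mathbf n}p,\qquad a_P=-\nabla_{\mathbf n}\big(p+\tfrac12|B|^2-\tfrac12|\hat B|^2\big),\qquad \tau=B\times\mathbf n .$$

By (1.2) and (1.3), $j$ is tangent to the interface and $\nabla_{\mathbf n}(B-\hat B)=j\times\mathbf n$. Hence $a_P=a+j\cdot\tau$ and $|j|^2|\tau|^2=(j\cdot\tau)^2+(j\cdot B)^2$. It follows that

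$$\Sigma:=\min_{\omega\perp\mathbf n,\ |\omega|=1}\big\{a+(j\cdot\omega)(\tau\cdot\omega)\big\}=\tfrac12\Big(a+a_P-\sqrt{(a-a_P)^2+(j\cdot B)^2}\Big).\tag{1.5}$$

Our condition is $\Sigma>0$, which is equivalent to

$$a>0\quad\text{and}\quad 4\,a\,a_P>(j\cdot B)^2\qquad\text{on }\partial\mathcal D_t .\tag{1.6}$$

Where $B=0$, this is the classical Rayleigh–Taylor sign condition.

### 1.2 History and background

For the Euler equations, Ebin [5] proved ill-posedness when the sign condition fails. Christodoulou–Lindblad [3] and Lindblad [16] obtained a priori estimates and existence when it holds.

For ideal MHD with zero vacuum field, the sign condition is imposed on the total pressure; see [6, 7, 8, 9, 10, 26]. For a nonzero vacuum field, see [17, 22, 24], which use non-collinearity of the two fields or surface tension.

For resistive MHD with viscosity, the interface problem is treated by parabolic methods [19, 20]. Without viscosity, Lee [14] and Zhang [28, 29] assume that $B$ vanishes on the boundary and in the vacuum. Zhang [28] observed that magnetic diffusion, combined with elliptic estimates, controls the Lorentz force directly, and he reduced all estimates to time derivatives of a wave equation and a heat equation. We build on this idea.

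The closest work on (1.1)–(1.4) is that of Wang–Xin [27]. They prove global well-posedness for the incompressible problem with surface tension, near a flat equilibrium in a slab. They remark that their approach needs surface tension even locally in time, because the interface is otherwise half a derivative too rough. We know of no earlier result for general data without viscosity and surface tension, and of none for the inviscid compressible problem with a vacuum field.

Current-driven surface instabilities of special configurations are classical in physics; see Murty [18], Khait [11] and Sneyd [23]. We claim no novelty for this mechanism or for the dispersion relation of a flat layer. Our contribution is the nonlinear theory for general flows and domains.

### 1.3 Energy dissipation and higher order norms

Taking $\psi=B-\bar B$ in (1.4) shows that the sum of the kinetic energy, the internal energy and $\frac12\int|B-\bar B|^2$ decreases at the rate $\lambda\int|j|^2$.

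For higher order estimates, let $\Omega=\mathcal D_0$ and $\Gamma=\partial\Omega$, both smooth. Let $X(t,\cdot):\Omega\to\mathcal D_t$ be the flow map and $J=\det\nabla X$. We regard $p$ as a function on $[0,T]\times\Omega$ and write $U=(X,p)$. Our norms are

$$\|f\|_m^2=\sum_{k+2l\le 2m}\int_0^T\|\partial_t^kf\|_{H^l}^2\,dt .$$

For fields on $\mathbb R^3$, the $H^l$ norm is taken separately on the two sides of $\Gamma$. *Smooth* means that all these norms are finite, after subtracting $\bar B$ from the magnetic field. *Flat* means smooth and vanishing to infinite order at $t=0$.

Initial data are *compatible* if the problem has a formal power series solution in $t$ (see Section 2.2). This is necessary for a smooth solution to exist.

A *perturbation* of a solution $U$ is a pair $\tilde U=(\tilde X,\tilde p)$ such that $\tilde U-U$ is flat and $\tilde p|_\Gamma=0$. Its magnetic field is the exact solution of (1.2) and (1.4) along $\tilde X$, continuous across the interface and with the same initial value. The body force and mass defect needed to produce a pair $(X,p)$ are

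$$\Phi(X,p)=\big((\rho D_tu+\nabla p-j\times B)\circ X,\ \ J\rho(p)-\sigma_0\big),\tag{1.7}$$

where $\sigma_0$ is the initial value of $J\rho(p)$. Solutions are the zeros of $\Phi$.

### 1.4 Main results

**Theorem 1.1 (Local well-posedness).**

1. Smooth compatible data satisfying (1.6) generate a smooth solution of (1.1)–(1.4) on some interval $[0,T]$, and (1.6) holds on that interval.

Now let $U$ be any smooth solution satisfying (1.6) on $[0,T]$.

2. It is the only smooth solution with its data. For all $m$ and $\varepsilon>0$ there are $m'$ and $\varepsilon'>0$ with the following property. Compatible data within $\varepsilon'$ of those of $U$ in $H^{m'}$ generate a solution on $[0,T]$ within $\varepsilon$ of $U$ in $\|\cdot\|_m$.
3. There are $m,\delta,C$ such that every perturbation with $\|\tilde U-U\|_m\le\delta$ satisfies $\|\tilde U-U\|_0\le C\|\Phi(\tilde U)\|_m$.

In part 2, data on a nearby domain are pulled back to $\Omega$ by a diffeomorphism close to the identity, which counts as part of the data.

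**Theorem 1.2 (Ill-posedness).** Let $U$ be a smooth solution on $[0,T]$, and suppose that $\Sigma<0$ at some point of $\partial\mathcal D_T$. For every $m$ and every $\alpha>1/2$ there are perturbations $\tilde U_i$ such that

$$\|\tilde U_i-U\|_m\to0,\qquad \|\tilde U_i-U\|_0> i\,\|\Phi(\tilde U_i)\|_m^{\alpha}.$$

So if $\Sigma<0$ somewhere initially, then either there is no smooth solution, or part 3 fails on every time interval, whatever loss of derivatives is allowed.

**Theorem 1.3 (Existence of compatible data).** Assume that $\rho'>0$ and that $\bar\Omega$ is diffeomorphic to a closed ball. Let $a_0,\beta_0\in C^\infty(\Gamma)$ with $\int_\Gamma\beta_0=0$, and let $j_0$ be a smooth tangent field on $\Gamma$. Then there are compatible data with $a=a_0$, $j=j_0$ and $B\cdot\mathbf n=\beta_0$ on $\Gamma$.

**Remark.** The function $\beta_0$ determines $B|_\Gamma$. Take $j_0=cB_{\tan}$ and $a_0>0$. Then $a=a_P>0$, while (1.6) reads $2a_0>|c||B_{\tan}|^2$. So arbitrarily large edge currents are allowed, and the two classical sign conditions together do not imply (1.6).

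**Remark.** We work in $C^\infty$ and do not seek optimal regularity. The borderline case $\min\Sigma=0$ is not decided. Theorem 1.2 concerns perturbations by small sources. In the incompressible case we prove no analogue of Theorem 1.3. There, simple compatible data are given by $\bar B=0$ and any divergence-free $u_0$ and $B_0$ with $B_0\in C_c^\infty(\Omega)$.

### 1.5 Strategies and difficulties

**Magnetic diffusion controls the Lorentz force up to one term.** When the interface is displaced, the current must bend to remain tangent to it. This adds a harmonic gradient $\nabla\varphi$ to the current. Diffusion does not smooth this term, and the force $\nabla\varphi\times B$ is as strong as the perturbed pressure gradient. We show that the rest of the Lorentz force is controlled directly, as in [28].

**The boundary operator.** To leading order the extra force is divergence-free. It therefore enters the wave equation for the pressure only through the boundary condition. That condition is coercive exactly when (1.6) holds.

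**Loss in the vorticity.** The extra force has a nonzero curl, and a direct vorticity estimate loses half a derivative. We avoid this estimate altogether. We bound the time primitive of the pressure and read off the velocity from the integrated momentum equation. Only time derivatives are commuted with the equations.

As in Lindblad [16], we conclude by Nash–Moser iteration, using Alinhac's good unknowns [2].

**Outline.** Sections 2 and 3 contain preliminaries and elliptic estimates. Sections 4 and 5 treat the heat and wave equations. Theorems 1.1, 1.2 and 1.3 are proved in Sections 6, 7 and 8.

## 2 Preliminaries on Lagrangian coordinates

### 2.1 The equations on a fixed domain

Extend $X$ to a smooth family of diffeomorphisms of $\mathbb R^3$ that equal the identity outside a ball. Set

$$M=J(\nabla X^{\mathsf T}\nabla X)^{-1},\qquad h=\nabla X^{\mathsf T}(B\circ X),\qquad b=Mh,\qquad I=\operatorname{curl}h .$$

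Then $b=J(\nabla X)^{-1}B\circ X$ and $I=J(\nabla X)^{-1}j\circ X$. Let $N$ be the outer unit normal of $\Gamma$, and define

$$V=\{\psi\in L^2(\mathbb R^3):\ \operatorname{curl}\psi\in L^2(\mathbb R^3),\ \operatorname{curl}\psi=0\text{ outside }\Omega\}.$$

This space contains all $L^2$ gradients. Moreover,

$$(\nabla f,\operatorname{curl}\psi)_\Omega=0\qquad\text{for }f\in H^1(\Omega),\ \psi\in V.\tag{2.1}$$

The law (1.4) becomes $h\in\bar B+V$ and

$$(\partial_t(Mh),\psi)_{\mathbb R^3}+\lambda(M^{-1}\operatorname{curl}h,\operatorname{curl}\psi)_\Omega=0\qquad\text{for all }\psi\in V.\tag{2.2}$$

Testing with gradients shows that $\operatorname{div}b=0$ is propagated. For a smooth solution, both $h\times N$ and $Mh\cdot N$ are then continuous across $\Gamma$, and hence so is $h$. Also $I\cdot N=0$ on $\Gamma$. The Eulerian field $B$ does not depend on the extension of $X$.

We use the coefficients

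$$\sigma=J\rho(p),\qquad \kappa=J\rho'(p),\qquad \iota=I/\sigma,\qquad a_*=-\partial_Np/\sigma .$$

Under (1.6) we have $a_*>0$ on $\Gamma$, and we put $\mu=1/a_*$. We extend $N$ and $\mu$ smoothly into $\Omega$.

### 2.2 Compatibility

Data $(u_0,p_0,B_0)$ with $\operatorname{div}B_0=0$ are compatible if they are attained by a smooth triple $(X^*,p^*,h^*)$ with the following properties:

- $p^*|_\Gamma=0$ and $h^*\in\bar B+V$;
- all Taylor coefficients at $t=0$ of (1.7) and of the left side of (2.2) vanish.

Extend $\lambda(M^*)^{-1}\operatorname{curl}h^*$ from $\Omega$ to a compactly supported smooth field $e^*$. The left side of (2.2) is then $(r,\psi)$, where $r=\partial_t(M^*h^*)+\operatorname{curl}e^*$. The Taylor coefficients of $r$ are orthogonal to $V$. After subtracting their Borel sum, we may therefore assume that $r$ is flat.

We consider pairs $U$ near $U^*=(X^*,p^*)$ such that $U-U^*$ is flat and $p|_\Gamma=0$. The difference $X-X^*$ is extended to $\mathbb R^3$ by a fixed Seeley extension operator with compact support.

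### 2.3 Weighted norms

Fix an integer $n\ge0$ and parameters $\theta,\gamma\ge1$. Put

$$\|f\|_{(l)}=\sum_{i\le l}\theta^{2(l-i)}\|f\|_{H^i},\qquad [f]_n^2=\sum_{k+2l\le n}\theta^{2(n-k-2l)}\int_0^Te^{-2\gamma t}\|\partial_t^kf\|_{(l)}^2\,dt .$$

A superscript $+$ means that the same norm of $\nabla f$ is added. For flat $f$, integration by parts gives

$$\gamma[f]_n\le[f_t]_n .\tag{2.3}$$

Fix a large integer $d_0$. We call a coefficient $c$ *admissible* if

$$\|\partial_t^kc\|_{C^l}\le A_0\,\theta^{(k+2l-d_0)_+}\qquad\text{for }k+2l\le n+d_0 .\tag{2.4}$$

In Sections 3–5 we assume that the finitely many coefficients that occur are admissible. This is verified in Section 6. The constants in $\lesssim$ may depend on $n,A_0,\lambda,\Omega$ and on positive lower bounds for $J$, $\rho$, $\Sigma$ (where (1.6) is used) and $\kappa$ (in the compressible case). **They never depend on $\theta$ or $\gamma$.** We take $\gamma\ge\gamma_n$, where $\gamma_n$ is large and independent of $\theta$.

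A family of operators $P(t)$ is called *regular* if

$$\|(\partial_t^iP)f\|_{(l)}\lesssim\theta^{(i-1)_+}\|f\|_{(l)}\qquad\text{for }i+2l\le n+1 .$$

Multiplication by an admissible coefficient is regular, and compositions of regular families are regular. For regular $P$ and flat $f$, Leibniz' rule and (2.3) give

$$[Pf]_n+[P_tf]_n\lesssim[f]_n,\qquad[\partial_t(Pf)]_n\lesssim[f_t]_n .\tag{2.5}$$

## 3 Elliptic estimates

### 3.1 Neumann and div-curl problems

**Lemma 3.1.** For $1\le l\le n/2+1$ the following hold at each time.

(a) If $(M\nabla\varphi-f,\nabla\psi)_\Omega=0$ for all $\psi\in H^1(\Omega)$, then $\|\nabla\varphi\|_{(l)}\lesssim\|f\|_{(l)}$. This also holds for $l=0$, and the map $f\mapsto\nabla\varphi$ is regular.

(b) If $\operatorname{div}w=0$ in $\Omega$ and $w\cdot N=0$ on $\Gamma$, then
$$\|w\|_{(l)}\lesssim\|\operatorname{curl}(M^{-1}w)\|_{(l-1)}+\theta^{2l}\|w\|_{L^2}.$$

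(c) If $w\in V$ and $\operatorname{div}(Mw+f)=0$ in $\mathbb R^3$, then
$$\|w\|_{(l)}\lesssim\|\operatorname{curl}w\|_{(l-1)}+\|f\|_{(l)}+\theta^{2l}\|w\|_{L^2}.$$

*Proof.* Without weights these are the classical estimates for the Neumann, div-curl and transmission problems [1, 25]. For $l=1$ their constants involve only fixed low norms of $M$.

For $l>1$, apply $l-1$ vector fields tangent to $\Gamma$, use the case $l=1$ with inhomogeneous data, and recover normal derivatives from the equations. If $i\ge1$ of these derivatives fall on a coefficient, the unknown carries $i$ fewer derivatives and the coefficient costs at most $\theta^{2i}$. Induction on $l$ gives the claims. Regularity in (a) follows by differentiating the equation in $t$. ∎

### 3.2 The bent current

For a field $W$ on $\Omega$, let $\varphi[W]$ be the solution with mean zero of

$$(M\nabla\varphi-\operatorname{curl}(W\times\iota),\nabla\psi)_\Omega=0\qquad\text{for all }\psi\in H^1(\Omega).\tag{3.1}$$

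Since $\iota\cdot N=0$, we have $(W\times\iota)\times N=(W\cdot N)\iota$ on $\Gamma$. So (3.1) says that

$$\operatorname{div}(M\nabla\varphi)=0\text{ in }\Omega,\qquad N\cdot M\nabla\varphi=\operatorname{div}_\Gamma\big((W\cdot N)\iota\big)\text{ on }\Gamma .$$

In particular, $\varphi[W]$ depends only on $W\cdot N$.

The field $(M\nabla\varphi-\operatorname{curl}(W\times\iota))1_\Omega$ is divergence-free in $\mathbb R^3$. Let $s[W]\in V$ be the divergence-free field whose curl it is, given by the Biot–Savart law.

**Lemma 3.2.** On divergence-free fields $W$, the maps $W\mapsto\varphi[W]$ and $W\mapsto s[W]$ are regular.

*Proof.* We first prove $L^2$ bounds by duality. Given $g\in L^2(\Omega)$ with mean zero, solve $-\operatorname{div}(M\nabla\vartheta)=g$ with $N\cdot M\nabla\vartheta=0$. Since $\operatorname{div}W=0$,

$$(\varphi,g)=-\int_\Gamma(W\cdot N)\,\iota\cdot\nabla\vartheta=-(W,\nabla(\iota\cdot\nabla\vartheta))_\Omega .\tag{3.2}$$

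Next, given $A\in\dot H^1(\mathbb R^3)$, define $\Pi A=A-\nabla\vartheta$ on $\Omega$ by requiring $(M\Pi A,\nabla\psi)_\Omega=0$ for all $\psi$. By (3.1),

$$(s,\operatorname{curl}A)_{\mathbb R^3}=-(\operatorname{curl}(W\times\iota),\Pi A)_\Omega=-(W\times\iota,\operatorname{curl}A)_\Omega+(W,\nabla(\iota\cdot\Pi A))_\Omega .\tag{3.3}$$

The operators $g\mapsto\nabla\vartheta$ from $L^2$ to $H^1$, and $\Pi$ on $H^1(\Omega)$, are bounded by Neumann regularity. Differentiating the Neumann problems shows that their $i$-th time derivatives have norm $\lesssim\theta^{(i-1)_+}$. Taking $A$ divergence-free in (3.3), we obtain from (3.2) and (3.3) the required bounds for $l=0$.

For $l\ge1$, apply Lemma 3.1(a) at order $l-1$ to $\varphi$. Then apply Lemma 3.1(c) to $s$, with $M$ replaced by the identity and $f=0$. ∎

### 3.3 The boundary operator

Assume (1.6), and define

$$Kq=M\nabla q-\operatorname{curl}\big(\varphi[\mu qN]\,h\big),\qquad \mathfrak a(q,\psi)=(Kq,\nabla\psi)_\Omega .$$

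By Lemma 3.1(a), $K$ is regular as a map from $\|\cdot\|^+_{(l)}$ to $\|\cdot\|_{(l)}$.

**Proposition 3.3.** There are $c,C>0$ such that

$$\mathfrak a(q,q)+C\|q\|_{L^2(\Gamma)}^2\ge c\|q\|_{H^1}^2,\qquad|\mathfrak a(q,\psi)-\mathfrak a(\psi,q)|\le C\|q\|_{L^2(\Gamma)}\|\psi\|_{L^2(\Gamma)} .\tag{3.4}$$

If $\mathfrak a(q,\psi)=(G,\nabla\psi)_\Omega+(g_1,\psi)_\Omega+(g_2,\psi)_\Gamma$ for all $\psi$, then for $1\le l\le n/2$

$$\|q\|^+_{(l)}\lesssim\|G\|_{(l)}+\|g_1\|_{(l-1)}+\|g_2\|^+_{(l-1)}+\theta^{2l}\|q\|_{H^1}.\tag{3.5}$$

*Proof.* Change to Eulerian variables at the given time. The form becomes

$$\int_{\mathcal D_t}\nabla q\cdot\nabla\psi+\int_{\partial\mathcal D_t}\varphi\,\tau\cdot\nabla\psi,\qquad\text{where }\Delta\varphi=0,\quad\nabla_{\mathbf n}\varphi=\operatorname{div}_\Gamma(qj/a).$$

The Dirichlet-to-Neumann operator $\mathcal N$ is a classical pseudodifferential operator with principal symbol $|\xi|$ [25, Chapter 7]. So the boundary integral equals $(\mathcal Tq,\psi)$, where $\mathcal T$ is a first order operator with the real principal symbol $(j\cdot\xi)(\tau\cdot\xi)/(a|\xi|)$.

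It follows that $\mathcal T-\mathcal T^*$ has order zero. The principal symbol of $\mathcal N+\mathcal T$ is at least $(\Sigma/a)|\xi|$. Split $q$ into its harmonic part and a part with zero trace. Gårding's inequality for the first part and Poincaré's inequality for the second give (3.4). The constants depend on finitely many derivatives of the coefficients, which are bounded once $d_0$ is large.

The trace of a weak solution satisfies an elliptic equation for $\mathcal N+\mathcal T$, so weak solutions are as regular as the data allow. For the weighted bound, note that $(q,\varphi)$ solves two second order elliptic equations coupled by local boundary conditions. Their Lopatinskii determinant is

$$\det\begin{pmatrix}|\xi|&-i\tau\cdot\xi\\-i\,j\cdot\xi/a&|\xi|\end{pmatrix}=|\xi|^2+\frac{(j\cdot\xi)(\tau\cdot\xi)}{a}\ge\frac\Sigma a|\xi|^2 .$$

The $H^2$ estimate of [1] gives (3.5) for $l=1$. Higher $l$ follow as in Lemma 3.1. ∎

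## 4 Estimates of the heat equation and the Lorentz force

Condition (1.6) is not used in this section.

### 4.1 The heat equation

**Lemma 4.1.** Let $f_1$ be flat on $\mathbb R^3$ and $f_2$ flat on $\Omega$. There is a unique flat $w$ with values in $V$ such that

$$(\partial_t(Mw+f_1),\psi)_{\mathbb R^3}+(\lambda M^{-1}\operatorname{curl}w+f_2,\operatorname{curl}\psi)_\Omega=0\qquad\text{for all }\psi\in V.\tag{4.1}$$

If $M$ is admissible, then $[w]_n+[\operatorname{curl}w]_n\lesssim[\partial_tf_1]_n+[f_2]_n$.

*Proof.* Write $|\cdot|_\gamma$ for the space-time $L^2$ norm with weight $e^{-\gamma t}$. Apply $\partial_t^k$ to (4.1) and test with $e^{-2\gamma t}\partial_t^kw$. This gives

$$
\begin{aligned}
\gamma|\partial_t^kw|_\gamma^2+|\partial_t^k\operatorname{curl}w|_\gamma^2\lesssim{}&|\partial_t^{k+1}f_1|_\gamma^2+|\partial_t^kf_2|_\gamma^2\\
&+\sum_{k'\le k}\theta^{2(k-k')}|\partial_t^{k'}w|_\gamma^2+\sum_{k'<k}\theta^{2(k-k')}|\partial_t^{k'}\operatorname{curl}w|_\gamma^2 .
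\end{aligned}
$$

For large $\gamma$, induction on $k$ bounds all terms with $l=0$. The same bounds hold for Galerkin approximations in $V$. They yield a unique solution with all time derivatives in $L^2(0,T;V)$.

Test (4.1) with gradients, and then with fields supported in $\Omega$. We find

$$\operatorname{div}(Mw+f_1)=0\text{ in }\mathbb R^3,\qquad\lambda\operatorname{curl}(M^{-1}\operatorname{curl}w)=-\partial_t(Mw+f_1)-\operatorname{curl}f_2\text{ in }\Omega .$$

Apply $\partial_t^k$ to both equations. Use Lemma 3.1(c) for $\partial_t^kw$ and Lemma 3.1(b) for $\partial_t^k\operatorname{curl}w$.

This bounds the terms of index $(k,l)$ by the data and by terms of indices $(k',l)$ with $k'<k$, $(k',l-1)$ with $k'\le k+1$, and $(k,0)$. Each of these appears with at most its weight in $[\cdot]_n$. Induction on $l$, and on $k$ for fixed $l$, gives smoothness and the estimate. ∎

In particular, each $X$ near $X^*$ determines a solution $h[X]=h^*+w$ of (2.2). Here $w$ solves (4.1) with

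$$f_1=(M-M^*)h^*+\int_0^tr,\qquad f_2=\lambda\big(M^{-1}-(M^*)^{-1}\big)\operatorname{curl}h^* .\tag{4.2}$$

From now on $h=h[X]$. Then $\Phi$ is a function of $U$ alone, and its values are flat.

Differences of two solutions of (2.2) again solve (4.1). Taking difference quotients, we see that $X\mapsto h[X]$ is smooth. Its first two derivatives satisfy estimates with a fixed loss of derivatives.

### 4.2 The linearized system

Let $(\delta X,\delta p)$ be a flat variation with $\delta p|_\Gamma=0$. Define the good unknowns by

$$\delta X=(\nabla X)\Xi,\qquad W=\sigma\Xi,\qquad q=\delta p-\Xi\cdot\nabla p,\qquad h'=\delta h-\nabla(\Xi\cdot h)+(\Xi\times I)1_\Omega .$$

**Lemma 4.2.** There are matrices $C_0,C_1$ and a vector $C_2$, built from derivatives of $(X,p,h)$, such that

$$
\begin{aligned}
M\nabla X^{\mathsf T}\delta\Phi_1={}&W_{tt}+M\nabla q-(M^{-1}\operatorname{curl}h')\times h-(M^{-1}I)\times h'\\
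&+C_0W+C_1W_t+C_2\kappa q,\\
\delta\Phi_2={}&\operatorname{div}W+\kappa q .
\end{aligned}\tag{4.3}
$$

The condition $\delta p|_\Gamma=0$ is equivalent to $q=a_*W\cdot N$ on $\Gamma$. Moreover, $h'-(W\times\iota)1_\Omega\in V$ and

$$(\partial_t(Mh'),\psi)_{\mathbb R^3}+(\lambda M^{-1}\operatorname{curl}h'+b\times\Xi_t,\operatorname{curl}\psi)_\Omega=0\qquad\text{for all }\psi\in V.\tag{4.4}$$

*Proof.* On each side of $\Gamma$, the variation of a pulled-back field is the pull-back of its Eulerian variation plus its Lie derivative along $\Xi$. The Lie derivative of the 1-form $h$ is $\nabla(\Xi\cdot h)-\Xi\times I$. So $q$ and $h'$ are the pull-backs of the Eulerian variations of $p$ and $B$.

The Cartesian components of $\nabla p-j\times B$ are scalars, so their Lie derivatives contain no derivative of $\Xi$. The remaining terms of the first formula follow from

$$M\nabla X^{\mathsf T}\nabla X=J\,\mathrm{Id},\qquad M(Mv\times Mv')=J\,v\times v' .$$

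The second formula follows from $\delta J=\operatorname{div}(J\Xi)$. The boundary condition follows from $\nabla p=(\partial_Np)N$ on $\Gamma$.

Since $h$ and $b$ are continuous across $\Gamma$, differentiating $\Xi\cdot h$ or $b\times\Xi$ produces no surface term. In particular $\nabla(\Xi\cdot h)\in V$, which gives $h'-(W\times\iota)1_\Omega\in V$.

Put $e=\lambda M^{-1}I$, so that $\operatorname{curl}e=-b_t$ in $\Omega$. Using $\operatorname{div}b=0$, we have

$$\delta b=Mh'+\operatorname{curl}(b\times\Xi),\qquad\delta e=\lambda M^{-1}\operatorname{curl}h'+\nabla(\Xi\cdot e)+\Xi\times b_t .$$

Insert these into $(\partial_t\delta b,\psi)+(\delta e,\operatorname{curl}\psi)_\Omega=0$. The gradient drops out by (2.1), and $\partial_t(b\times\Xi)+\Xi\times b_t=b\times\Xi_t$. This gives (4.4). ∎

### 4.3 Control of the Lorentz force

**Proposition 4.3.** For flat $W$,

$$[h']_n+[\varphi[W]]_n+[\operatorname{curl}h'-M\nabla\varphi[W]]_n\lesssim[W_t]_n+[\operatorname{div}W]_n ,$$

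where the last two norms on the left are taken in $\Omega$.

*Proof.* Write $W=W^0+W^1$, where $W^1=\nabla\chi$, $\Delta\chi=\operatorname{div}W$ and $\chi|_\Gamma=0$. This splitting does not depend on time and is bounded on every $H^l$, $l\ge0$. We have $\operatorname{div}W^0=0$ and $[W^1]_n^+\lesssim[\operatorname{div}W]_n$.

Set $h^\flat=(W\times\iota)1_\Omega+s[W^0]$. Lemma 3.2 and (2.5) give

$$[h^\flat]_n+[\partial_th^\flat]_n+[\varphi[W^0]]_n\lesssim[W_t]_n .$$

In $\Omega$ we have $\operatorname{curl}h^\flat=M\nabla\varphi[W^0]+\operatorname{curl}(W^1\times\iota)$. By (2.1), the first of these two terms contributes nothing to (4.4). Hence $w=h'-h^\flat\in V$ solves (4.1) with

$$f_1=Mh^\flat,\qquad f_2=\lambda M^{-1}\operatorname{curl}(W^1\times\iota)+b\times\Xi_t .$$

Lemma 4.1 bounds $[w]_n+[\operatorname{curl}w]_n$. Lemma 3.1(a) gives $[\varphi[W^1]]^+_n\lesssim[W^1]_n^+$. Finally,

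$$\operatorname{curl}h'-M\nabla\varphi[W]=\operatorname{curl}w+\operatorname{curl}(W^1\times\iota)-M\nabla\varphi[W^1],$$

and each term on the right has been bounded. ∎

## 5 Estimates of the wave equation

Assume (1.6), and suppose first that $\delta\Phi_2=0$. Then $\kappa q=-\operatorname{div}W$ and $\varphi[W]=\varphi[\mu qN]$. Since $\nabla\varphi\times h=\operatorname{curl}(\varphi h)-\varphi I$, Proposition 4.3 turns (4.3) into

$$M\nabla X^{\mathsf T}\delta\Phi_1=W_{tt}+Kq-RW,\qquad[RW]_n\lesssim[W_t]_n+[\operatorname{div}W]_n,\tag{5.1}$$

with a linear operator $R$. We first solve the system without $R$:

$$W_{tt}+Kq=F,\qquad\operatorname{div}W+\kappa q=0,\qquad W\cdot N=\mu q\text{ on }\Gamma .\tag{5.2}$$

**Proposition 5.1.** For flat $F$, (5.2) has a unique flat solution. With $Q=\int_0^tq$,

$$[W_t]_n+[\operatorname{div}W]_n+[Q]_n^+\lesssim\gamma^{-1}[F]_n .\tag{5.3}$$

*Proof.* Let $\mathfrak m(q,\psi)=(\kappa q,\psi)_\Omega+(\mu q,\psi)_\Gamma$. The last two conditions in (5.2) say that $(W,\nabla\psi)=\mathfrak m(q,\psi)$ for all $\psi\in H^1(\Omega)$. So (5.2) is equivalent to

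$$\partial_t^2\,\mathfrak m(q,\psi)+\mathfrak a(q,\psi)=(F,\nabla\psi)\qquad\text{for all }\psi,\tag{5.4}$$

with $W$ recovered from $W_{tt}=F-Kq$. Integrating once in time gives

$$W_t+KQ=G:=\int_0^t(F+K_tQ),\qquad\partial_t\,\mathfrak m(Q_t,\psi)+\mathfrak a(Q,\psi)=(G,\nabla\psi).\tag{5.5}$$

**Step 1: time derivatives.** The function $y=\partial_t^kQ$ satisfies

$$\partial_t\,\mathfrak m(y_t,\psi)+\mathfrak a(y,\psi)=(G_k,\nabla\psi)+\ell_k(\psi).$$

Here $G_k=\partial_t^kG-[\partial_t^k,K]Q$, and $\ell_k$ is the commutator of $\partial_t^k$ with the $\mathfrak m$ term. By (3.4),

$$E_k:=\mathfrak m(y_t,y_t)+\mathfrak a(y,y)+C\|y\|^2_{L^2(\Gamma)}\simeq\mathfrak m(y_t,y_t)+\|y\|_{H^1}^2 .$$

Put $S_k=\sum_{k'\le k}\theta^{k-k'}E_{k'}^{1/2}$. The regularity of $K$ and the bounds $|\partial_t^i\kappa|\lesssim\theta^{(i-1)_+}\kappa$ and $|\partial_t^i\mu|\lesssim\theta^{(i-1)_+}\mu$ on $\Gamma$ give

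$$\|\partial_tG_k\|_{L^2}\lesssim\|\partial_t^kF\|_{L^2}+S_k,\qquad|\ell_k(\psi)|\lesssim S_k\,\mathfrak m(\psi,\psi)^{1/2}.$$

Take $\psi=y_t$. The antisymmetric part of $\mathfrak a$ is controlled by (3.4), so

$$\tfrac12E_k'\le CS_kE_k^{1/2}+(G_k,\nabla y_t).$$

Multiply by $e^{-2\gamma t}$, integrate over $[0,T]$, and integrate the last term by parts in time. Since $G_k$ is flat,

$$\gamma|G_k|_\gamma\le|\partial_tG_k|_\gamma,\qquad e^{-2\gamma T}\|G_k(T)\|_{L^2}^2\lesssim\gamma^{-1}|\partial_tG_k|_\gamma^2 .$$

We obtain $\gamma|E_k^{1/2}|_\gamma\lesssim|\partial_t^kF|_\gamma+|S_k|_\gamma$. Summing over $k$ and taking $\gamma$ large gives

$$\sum_{k\le n}\theta^{n-k}|E_k^{1/2}|_\gamma\lesssim\gamma^{-1}[F]_n .\tag{5.6}$$

**Step 2: existence.** Step 1 applies to Galerkin approximations of (5.4) in $H^1(\Omega)$. If $\kappa\equiv0$, replace $\kappa$ by a constant $\varepsilon>0$; the bound (5.6) is uniform in $\varepsilon$. In the limit we obtain a solution with all time derivatives in $L^2(0,T;H^1)$. It is unique by (5.6) and smooth by Proposition 3.3.

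**Step 3: spatial derivatives.** Let $l\ge1$ and $k+2l\le n$. Apply (3.5) to $y$, with source $G_k$ and with

$$g_1=-\partial_t^{k+1}(\kappa Q_t),\qquad g_2=-\partial_t^{k+1}(\mu Q_t).$$

This gives

$$
\begin{aligned}
\|\partial_t^kQ\|^+_{(l)}\lesssim{}&\|\partial_t^kG\|_{(l)}+\sum_{k'<k}\theta^{k-k'}\|\partial_t^{k'}Q\|^+_{(l)}\\
&+\sum_{k'\le k+2}\theta^{k+2-k'}\|\partial_t^{k'}Q\|^+_{(l-1)}+\theta^{2l}\|\partial_t^kQ\|_{H^1}.
\end{aligned}
$$

Induction on $l$ and then on $k$, starting from (5.6), yields $[Q]_n^+\lesssim\gamma^{-1}[F]_n+[G]_n$. By (2.3),

$$[G]_n\lesssim\gamma^{-1}\big([F]_n+[Q]_n^+\big).$$

For large $\gamma$ this bounds $[Q]_n^+$ and $[G]_n$ by $C\gamma^{-1}[F]_n$. The first equation in (5.5) then bounds $[W_t]_n$.

It remains to bound $\operatorname{div}W=-\kappa Q_t$. The terms with $l=0$ are controlled by (5.6). The terms with $l\ge1$ are controlled by $[Q]_n^+$, because $k+1+2(l-1)\le n$. ∎

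**Corollary 5.2.** For flat $F$, the system (5.2) with $F+RW$ in place of $F$ has a unique flat solution, and this solution satisfies (5.3).

*Proof.* Let $\mathcal SF$ be the field $W$ given by Proposition 5.1. By (5.1) and (5.3), $R\mathcal S$ has norm at most $C\gamma^{-1}\le\frac12$ in $[\cdot]_n$. This holds for each $n$ with a suitable $\gamma$. So the series $\sum_i(R\mathcal S)^iF$ converges in every norm. Uniqueness follows from the same bound. ∎

## 6 Summary of the estimates and local well-posedness

**Proposition 6.1.** Suppose that $(U^*,h[X^*])$ satisfies (1.6) on $[0,T]$. There are $d$ and $\delta>0$ such that, whenever $\|U-U^*\|_d\le\delta$, the operator $\Phi'(U)$ is invertible on flat functions and, for every $m$,

$$
\begin{aligned}
\|\Phi(U)\|_m&\le C_m\big(1+\|U-U^*\|_{m+d}\big),\\
\|\Phi'(U)^{-1}f\|_m&\le C_m\big(\|f\|_{m+d}+\|U-U^*\|_{m+d}\|f\|_0\big).
\end{aligned}\tag{6.1}
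$$

On bounded sets for $\|\cdot\|_{m+d}$, we also have $\|\Phi'(U)\dot U\|_m\lesssim\|\dot U\|_{m+d}$ and $\|\Phi''(U)(\dot U,\dot U')\|_m\lesssim\|\dot U\|_{m+d}\|\dot U'\|_{m+d}$. These last two bounds do not require (1.6).

*Proof.* Let $n\ge2$ be even and put $\theta^n=1+\|U-U^*\|_{n/2+d_1}$, where $d_1$ is a large fixed integer. Interpolate between this norm and the bounded norm $\|U-U^*\|_{d_1}$. With Sobolev embedding and the chain rule, this shows that every smooth function of finitely many derivatives of $U$ satisfies (2.4). The constant $A_0$ does not depend on $U$.

Interpolation also gives, for fixed $\gamma$,

$$\|f\|_{n/2}\lesssim[f]_n\lesssim\|f\|_{n/2}+\theta^n\|f\|_0 .\tag{6.2}$$

By Lemma 4.1 and (4.2), $\|h-h^*\|_m\lesssim1+\|U-U^*\|_{m+d_1}$ for every $m$. After enlarging $d_1$, the coefficients that involve $h$ are therefore admissible too. This proves the first bound in (6.1). The bounds on $\Phi'$ and $\Phi''$ follow from the end of Section 4.1 and the product rule. For small $\delta$, (1.6) holds uniformly.

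To solve $\Phi'(U)\dot U=(f^1,f^2)$, first solve the Robin problem

$$-\Delta q^0+\kappa q^0=f^2\text{ in }\Omega,\qquad\partial_Nq^0+\mu q^0=0\text{ on }\Gamma .$$

It is coercive because $\mu>0$, and $[q^0]^+_n\lesssim[f^2]_n$ as in Lemma 3.1. The pair $(-\nabla q^0,q^0)$ satisfies the boundary condition and has $\delta\Phi_2=f^2$. Subtracting it reduces the problem to Corollary 5.2, with a fixed loss of derivatives.

Returning from $(W,Q)$ to $(\delta X,\delta p)$ costs another fixed number of derivatives. Now (5.3) and (6.2) give the second bound in (6.1). ∎

**Proof of Theorem 1.1.**

*Existence.* Take $U^*$ from Section 2.2, with $T$ so small that (1.6) holds on $[0,T]$. Let $\varrho$ be a defining function of $\Gamma$ and write $p=p^*+\varrho\pi$. Then the unknown $(X-X^*,\pi)$ ranges over all flat functions. By Hardy's inequality this change costs one derivative.

Let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Since $\Phi(U^*)$ is flat, $\zeta(t/t_1)\Phi(U^*)$ tends to $0$ in every norm as $t_1\to0$. So for small $t_1$, Theorem A.1 and Proposition 6.1 give a smooth solution of

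$$\Phi(U)=\big(1-\zeta(t/t_1)\big)\Phi(U^*).$$

The right side vanishes near $t=0$. This proves part 1.

*Stability.* Take the given solution $U$ as the reference, and let $\dot U=\tilde U-U$. Taylor's formula, Proposition 6.1 and interpolation give

$$\|\dot U\|_0\lesssim\|\Phi(\tilde U)\|_d+\|\dot U\|_{2d}^2\lesssim\|\Phi(\tilde U)\|_d+\|\dot U\|_0\|\dot U\|_{4d}.$$

Part 3 follows with $m=4d$. The constants are the same on every subinterval $[0,T']$, because flat functions extend by zero to $t<0$.

*Uniqueness.* The data determine all Taylor coefficients of a solution in $\Omega$ at $t=0$. One differentiates the equations and, in the incompressible case, also solves Dirichlet problems for the pressure. So a second solution $\tilde U$ differs from $U$ by a flat function. Its magnetic field is $h[\tilde X]$, by the energy estimate for (2.2).

For small $T'$ the norm $\|\tilde U-U\|_{4d}$ on $[0,T']$ is small, and part 3 gives $\tilde U=U$ there. The argument can be restarted at any time, so $\tilde U=U$ on $[0,T]$.

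*Continuous dependence.* Each Taylor coefficient of a formal solution depends continuously on finitely many derivatives of the data. In $\Omega$ this follows from the recursion just described, and outside $\Omega$ from the div-curl system. A Borel sum can be made small in any one given norm once finitely many of its coefficients are small.

Given nearby compatible data, add to $(U,h)$ the Borel sums of the differences of the Taylor coefficients. This gives a reference triple for the new data on all of $[0,T]$. It is close to $(U,h)$, and its residual $r$ is small, in any prescribed norm.

Hence $\Phi(U^*)$ is small, while the finitely many constants that enter Theorem A.1 stay bounded. Applying that theorem with $d$ large and $\delta$ small proves part 2. ∎

## 7 Ill-posedness when the stability condition fails

We prove Theorem 1.2 by constructing growing wave packets, in the tradition of Lax and Mizohata. The exponent $1/2$ is the usual one for such arguments; compare [15].

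**Step 1: a local system.** The equations keep their form under a time-independent change of the Lagrangian coordinates. Choose coordinates $y=(y',y_3)$ near the bad point in which $\Omega=\{y_3<0\}$ and, after a rotation, $\nabla X(T,0)=\mathrm{Id}$.

At $(T,0)$ we then have $M=\mathrm{Id}$, $h=B$, $a_*=a/\rho(0)$ and $\iota=j/\rho(0)$. Since $\Sigma<0$, there are a unit tangent vector $\xi$ and a number $\nu>0$ such that

$$\nu^2=-\big(a_*+(\iota\cdot\xi)(\tau\cdot\xi)\big).$$

We look for $h'$ in the form $A1_\Omega+\nabla\chi$. We require that both right sides in (4.3) vanish, that $q=a_*W_3$ on $\Gamma$, and that

$$
\begin{gathered}
\partial_t(Mh')+\operatorname{curl}(\lambda M^{-1}\operatorname{curl}A+b\times\Xi_t)=\lambda M\nabla\operatorname{div}A\quad\text{in }\Omega,\\
A\times e_3=W_3\iota,\qquad\operatorname{div}A=0\quad\text{on }\Gamma,
\end{gathered}\tag{7.1}
$$

$$\operatorname{div}(Mh')=0\text{ off }\Gamma,\qquad\chi\text{ and }(Mh')_3\text{ are continuous across }\Gamma .\tag{7.2}$$

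**Step 2: a formal solution.** For large $\Lambda$ put

$$s=\Lambda^{1/2}(t-T)\le0,\qquad Y=\Lambda^{1/2}y',\qquad Z=\Lambda y_3,\qquad D=(i\xi,\partial_Z).$$

A *profile* is a polynomial in $(s,Y,Z)$ times $e^{\nu s-|Y|^2-|Z|}$, on each side of $Z=0$. Boundary profiles are defined in the same way, without $Z$. The following facts are elementary:

- $\partial_s$ is bijective on profiles, and $\partial_s^2-\nu^2$ is surjective.
- The Dirichlet, Neumann and transmission problems for $D\cdot D=\partial_Z^2-1$ are uniquely solvable in profiles.

We seek $W,q,A$ and $\Lambda\chi$ as $e^{i\Lambda\xi\cdot y'}$ times formal power series in $\Lambda^{-1/2}$ whose coefficients are profiles. Expand all coefficients of the equations in Taylor series at $(T,0)$. At each order the new terms must satisfy

$$
\begin{gathered}
\partial_s^2W+Dq-(D\times A)\times B=F_1,\quad D\cdot W=F_2,\quad(D\cdot D)A=F_3\qquad(Z<0),\\
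q-a_*W_3=F_4,\quad A\times e_3-W_3\iota=F_5,\quad D\cdot A=F_6\qquad(Z=0).
\end{gathered}\tag{7.3}
$$

The coefficients here are frozen, and the $F_i$ are profiles determined by earlier orders. The term of $\chi$ of the same order is then found from the transmission problem (7.2). It enters (7.3) only at later orders.

To solve (7.3), replace $W_3$ in the boundary conditions by a trial profile $\eta(s,Y)$. The tangential components of $A$ then solve Dirichlet problems, and $A_3$ solves a Neumann problem. Next, $q$ solves the Dirichlet problem for

$$(D\cdot D)q=D\cdot\big(F_1+(D\times A)\times B\big)-\partial_s^2F_2 .$$

Finally, $W$ is obtained from the first equation by applying $\partial_s^{-2}$, and it satisfies $D\cdot W=F_2$.

When all $F_i$ vanish, this procedure gives

$$q=a_*\eta e^Z,\qquad D\times A=i(\xi\cdot\iota)\,\eta\,(i\xi,1)e^Z,\qquad\partial_s^2W_3|_{Z=0}=\nu^2\eta .$$

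In general, therefore, $W_3|_{Z=0}=g+\nu^2\partial_s^{-2}\eta$, where the profile $g$ depends only on the $F_i$. The remaining condition $W_3=\eta$ becomes $(\partial_s^2-\nu^2)\eta=\partial_s^2g$, which is solvable. At leading order we choose $\eta=e^{\nu s-|Y|^2}$.

Taking the divergence of (7.1) and using (7.2) gives $\operatorname{div}(M\nabla\operatorname{div}A)=0$, with zero boundary values. By uniqueness for the Dirichlet problem, $\operatorname{div}A=0$ to all orders.

**Step 3: truncation.** Keep the terms up to order $\Lambda^{-L/2}$. Multiply by a fixed cutoff that equals $1$ near $(T,0)$, is supported in the chart, and vanishes near $t=0$. Where the cutoff differs from $1$, the profiles are exponentially small.

Below, the exponents $C_m$ do not depend on $L$, although the implicit constants may. All residuals, and also $\operatorname{div}A$, are $O(\Lambda^{C_m-L/2})$ in $\|\cdot\|_m$. Corrections of this size to $q$ and $A$ make the conditions $q=a_*W_3$ and $A\times e_3=W_3\iota$ exact.

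Put $h'_{\rm app}=A1_\Omega+\nabla\chi$, and let $h'$ be the exact solution of (4.4) for this $W$. Then $h'-h'_{\rm app}\in V$.

In a coordinate ball containing the support, any $\psi\in V$ is a gradient on the vacuum side. Reflecting its potential, we write $\psi=\nabla\vartheta+\psi_0$, where $\|\vartheta\|_{H^1}\lesssim\|\psi\|_{L^2}$ and $\psi_0$ vanishes on the vacuum side. Use (7.2) for $\nabla\vartheta$ and (7.1) for $\psi_0$. This shows that $h'_{\rm app}$ satisfies (4.4) up to an error $O(\Lambda^{C_0-L/2})\|\psi\|_{L^2}$.

The basic energy estimate now gives $\|h'-h'_{\rm app}\|_0\lesssim\Lambda^{C_0-L/2}$. By Proposition 4.3 and the construction, both fields are $O(\Lambda^{C_m})$ in $\|\cdot\|_m$. Interpolation yields $\|h'-h'_{\rm app}\|_m\lesssim\Lambda^{C_m-L/4}$.

Let $\dot U$ be the real or the imaginary part of the variation $(\delta X,\delta p)$ defined by $(W,q)$, whichever is larger in $\|\cdot\|_0$. Then

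$$\|\dot U\|_0\gtrsim\Lambda^{-5/4},\qquad\|\dot U\|_m\lesssim\Lambda^{C_m},\qquad\|\Phi'(U)\dot U\|_m\lesssim\Lambda^{C_m-L/4}.$$

**Step 4: the nonlinear problem.** Put $\tilde U=U+\Lambda^{-L/4}\dot U$. For large $L$, Taylor's formula and the bound on $\Phi''$ give

$$\|\tilde U-U\|_m\lesssim\Lambda^{C_m-L/4},\qquad\|\tilde U-U\|_0\gtrsim\Lambda^{-(L+5)/4},\qquad\|\Phi(\tilde U)\|_m\lesssim\Lambda^{C_m-L/2}.$$

Since $\alpha>1/2$, we can choose $L$ so that $L>4C_m$ and $\alpha(L/2-C_m)>(L+5)/4$. Letting $\Lambda\to\infty$ proves Theorem 1.2. ∎

## 8 Construction of compatible initial data

We prove Theorem 1.3. Let $z$ be the signed distance to $\Gamma$. We construct $v=X_t$, $p$ and $\mathbf B=B\circ X$ as formal power series in $(t,z)$ with coefficients in $C^\infty(\Gamma)$, where $X|_{t=0}=\mathrm{id}$. *Degree* means total degree in $(t,z)$, and a subscript $X$ denotes Eulerian derivatives.

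The interior equations are

$$\rho v_t+\nabla_Xp=\operatorname{curl}_X\mathbf B\times\mathbf B,\qquad\rho'p_t+\rho\operatorname{div}_Xv=0,\tag{8.1}$$

$$\mathbf B_t-\lambda\Delta_X\mathbf B=\mathbf B\cdot\nabla_Xv-\mathbf B\operatorname{div}_Xv .\tag{8.2}$$

At $z=0$ we impose $p=0$ and

$$\mathbf B=\hat B\circ X,\qquad\operatorname{div}_X\mathbf B=0,\qquad(\nabla X^{\mathsf T}\operatorname{curl}_X\mathbf B)\times N=j_0\times N .\tag{8.3}$$

Here $\hat B$ is the solution of (1.2) outside $X(t,\Gamma)$ with normal flux

$$b\cdot N=\beta_0-\lambda t\operatorname{div}_\Gamma(j_0\times N).\tag{8.4}$$

The Taylor coefficient of order $k$ of $\hat B\circ X|_\Gamma$ depends only on those of $X|_\Gamma$ up to order $k$.

In degree $0$, take $v=0$, $p=0$ and $\mathbf B=\hat B$. Suppose that $v,p,\mathbf B$ are known up to degree $n$. Then $X$ is known up to degree $n+1$, and we find the terms of degree $n+1$ as follows.

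1. The first condition in (8.3) gives the coefficient of $t^{n+1}$ in $\mathbf B$. The other two give the coefficient of $t^nz$.
2. In the part of (8.2) of degree $n-1$, the only unknown term is $-\lambda\partial_z^2\mathbf B$. This gives the remaining coefficients of $\mathbf B$.
3. In the part of (8.1) of degree $n$, the unknown terms are $\rho(0)v_t+(\partial_zp)N$ and $\rho'(0)p_t+\rho(0)\partial_z(v\cdot N)$. Set the coefficient of $t^{n+1}$ in $p$, and that of $z^{n+1}$ in $v_{\tan}$, equal to zero. Choose the coefficient of $t^{n+1}$ in $v\cdot N$ freely. The others are then determined, successively in powers of $z$. For $n=0$, use the free choice to arrange $\partial_zp=-a_0$.

Let $\mathsf D=\operatorname{div}_X\mathbf B$. Equation (8.2) implies

$$\mathsf D_t-\lambda\Delta_X\mathsf D=-\mathsf D\operatorname{div}_Xv,\qquad b_t+\lambda\operatorname{curl}(M^{-1}I)=\lambda M\nabla\mathsf D .$$

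Compare the normal component of the second identity with (8.3) and (8.4). This gives $\mathsf D=\partial_z\mathsf D=0$ at $z=0$. The first identity then gives $\mathsf D=0$ as a formal series.

Let $u_0,p_0,B_0$ be smooth functions on $\bar\Omega$ whose expansions in $z$ are those of $v,p,\mathbf B$ at $t=0$. Then $\operatorname{div}B_0$ vanishes to infinite order on $\Gamma$ and has integral $\int_\Gamma\beta_0=0$. It is therefore the divergence of a smooth field supported in $\bar\Omega$ [4]. Subtract this field from $B_0$, and extend $B_0$ by $\hat B$.

Equations (8.1) and (8.2) determine the Taylor coefficients in $t$ from these data by local operations. So their expansions in $z$ are those of our formal series. Hence $p=0$ and $B=\hat B$ hold on $\Gamma$ to all orders in $t$, and $\operatorname{div}B=0$ holds to all orders.

The vacuum is simply connected, so (2.2) also holds to all orders. Borel summation in $t$ gives the triple required in Section 2.2, with the prescribed boundary values. ∎

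## Appendix: The Nash–Moser theorem

We use the following theorem of Saint Raymond [21]. It holds for scales of Banach spaces with smoothing operators $S_\kappa$, $\kappa\ge1$, that satisfy

$$\|S_\kappa v\|_s\lesssim\kappa^{s-r}\|v\|_r\quad(s\ge r),\qquad\|v-S_\kappa v\|_s\lesssim\kappa^{s-r}\|v\|_r\quad(s\le r).$$

**Theorem A.1.** Let $\Psi$ be twice differentiable on the smooth elements of the ball $\|v\|_{3d}<\delta$. Suppose that on this ball $\Psi'(v)$ has a right inverse $\mathcal R(v)$, and that for all $s\ge d$

$$
\begin{gathered}
\|\Psi(v)\|_s\le C_s(1+\|v\|_{s+d}),\qquad\|\mathcal R(v)f\|_s\le C_s(\|f\|_{s+d}+\|v\|_{s+d}\|f\|_{2d}),\\
\|\Psi'(v)w\|_{2d}\le C_1\|w\|_{3d},\qquad\|\Psi''(v)(w,w')\|_{2d}\le C_2\|w\|_{3d}\|w'\|_{3d}.
\end{gathered}
$$

If $\|\Psi(0)\|_{2d}$ is small enough in terms of $d$, $\delta$ and upper bounds for finitely many of the $C_s$, then $\Psi$ has a smooth zero with $\|v\|_{3d}\le\delta$.

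For flat functions with the norms $\|\cdot\|_m$, smoothing operators are obtained as follows. Extend by zero to $t<0$, and by Seeley's operator across $t=T$ and $\Gamma$. Then convolve, at scales $\kappa^{-1/2}$ in time and $\kappa^{-1}$ in space, with a Schwartz kernel supported in $t\ge0$ that has integral one and vanishing higher moments [12]. These operators preserve flatness, and they imply the interpolation inequalities used above.
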